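\documentclass[aps,twocolumn,10pt,a4paper]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal accuracy of carrier densities and mobilities in mobility spectrum analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the carrier gases in a semiconductor can be characterized from magnetoconductivity data of limited precision and field range. Extremizing over all non-negative spectra that fit the data gives guaranteed error bars, with no default model or hyper-parameter. For a data error $\epsilon$, we prove that the error in the conductivity, density and mobility of a separated gas is of order $\epsilon^\gamma$, and that no method can improve on this by more than a constant factor. The exponent $\gamma$ is the electrostatic potential of a stripline whose conductors are the peaks of the spectrum. It is attained without knowing the number, positions or widths of the peaks; knowing where they lie gains only a factor of order $\sqrt{\ln(1/\epsilon)}$. The same potential fixes the size of spurious peaks. Closed forms are given for model spectra, and show that there is no threshold at $\mu B_{\max}=1$.
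\end{abstract}
\maketitle

\section{Introduction}

Resistivity and Hall measurements are the usual way to find out how a new semiconductor layer conducts. If there is one kind of carrier, one magnetic field is enough. A modulation-doped heterostructure, however, may conduct through its doped layer as well as its quantum well, and a narrow-gap material through electrons and holes together. The carrier gases must then be separated by their dependence on field.

Beck and Anderson~\cite{beck} expressed this dependence through the mobility spectrum $s$. In complex form,
\begin{equation}\label{eq:sig}
\sigma_s(B)=\sigma_{XX}+i\sigma_{XY}=\int\frac{ds(\mu)}{1-i\mu B}.
\end{equation}
We take $s$ to be a non-negative measure, so that it may contain sharp lines as well as broad peaks. Electrons and holes have opposite signs of $\mu$. A gas has conductivity $\int ds$ and sheet density $\int ds/(e|\mu|)$, integrated over its peak, and their ratio gives its drift mobility. As usual, $s$ is assumed to be independent of $B$, which excludes Landau quantization and weak localization.

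Chrastina, Hague and Leadley~\cite{chl} inverted Eq.~(\ref{eq:sig}) with Bryan's maximum entropy algorithm (BAMS). On synthetic data they recovered densities and mobilities well, even below $1/B_{\max}$, although peak shapes were unreliable. Such tests do not bound the error for another sample, nor do they show whether a better algorithm exists.

We replace the single preferred spectrum by the extremes, over all spectra that fit, of the quantity to be measured. The resulting interval always contains the true value. Our main result is the exact order of its length for each sample with separated peaks, together with a proof that no valid interval is shorter by more than a constant factor.

Section~\ref{sec:back} reviews earlier methods and the mathematical results closest to ours. Section~\ref{sec:method} describes the method, states the theorem and proves it. In Sec.~\ref{sec:models} the exponent is evaluated for model spectra, and Sec.~\ref{sec:summary} summarizes the results and their limitations.

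\section{Background}\label{sec:back}

The original analysis~\cite{beck} produces an envelope for the spectrum from a few field values. Later methods produce one spectrum, by iterative fitting~\cite{iqmsa}, by maximum entropy~\cite{kiat,chl,rothman}, by high-resolution refinement~\cite{hrmsa}, or in the Fourier domain~\cite{cui}. A Bayesian error analysis has also been developed~\cite{manyam}. These methods are assessed mainly on test spectra, and we know of no proof of an optimal error rate for any of them.

Bounding a functional over all models that fit the data is an established idea~\cite{stark}. In lattice field theory it has been applied to positive spectral functions by Lawrence~\cite{lawrence}, Abbott \emph{et al.}~\cite{abbott,cones} and Mutzel and Tilloy~\cite{mutzel}, who give certified semidefinite algorithms. Grabovsky~\cite{grab} fits Stieltjes functions under the same positivity constraint. We claim no novelty for these convex programs. The question answered here is how far apart their bounds are, which we study through a modulus of continuity, as in optimal recovery~\cite{donoho}.

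Power laws in the data error are known for the \emph{values} of an analytically continued function, given its domain of analyticity and a bound on its size~\cite{demanet,trefethen,gh}. For Eq.~(\ref{eq:sig}) the counterpart is to know the support of $s$ beforehand. A trial spectrum can instead place poles anywhere, including the points at which one gas is to be divided from the next. Positivity is known to stabilize the recovery of finitely many sharp lines~\cite{eftekhari}, but that theory does not give the rate for peaks of non-zero width.

Our proof borrows three classical ideas. We control an error by the integral of a non-negative function, as in the Chebyshev--Markov--Stieltjes inequalities. We correct the periods of a multivalued function as Widom did~\cite{widom}. Finally, the saddle point and square-root factor in part (c) below have a precedent in polynomial approximation on several intervals~\cite{fuchs,ey}.

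\section{Extremal Spectra}\label{sec:method}

Since the inversion of Eq.~(\ref{eq:sig}) is ill-conditioned, very different spectra fit the same data. They may nevertheless agree closely on the properties of each gas.

Let all spectra lie in a search range $|\mu|\le\mu_{\max}$, and choose units in which the true spectrum has $\sigma_s(0)=1$. Data $\tilde\sigma$ are taken at $B_m=mB_{\max}/M$ for $m=1,\dots,M$. Reversed fields give the complex conjugates. We write $\|f\|^2=M^{-1}\sum_m|f(B_m)|^2$, assume that $\|\tilde\sigma-\sigma_s\|\le\epsilon$, and put $L=\ln(1/\epsilon)$. Gaussian noise is treated at the end of this section.

The convenient mobility coordinate is
\begin{equation}
x=\operatorname{arsinh}(\mu B_{\max}),
\end{equation}
and from now on spectra are measures in $x$. A gas is selected by a closed window $[a,b]$, and we wish to find
\begin{equation}
\Phi[s]=\int_{[a,b]}\phi\,ds .
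\end{equation}
Here $\phi=1$ gives the conductivity and $\phi=1/(e|\mu|)$ the density. Any integer power of $|\mu|$ is allowed. Unless $\phi=1$, the window must exclude zero.

Call $s'\ge0$ \emph{admissible} if $\|\tilde\sigma-\sigma_{s'}\|\le\epsilon$. The method reports the interval
\begin{equation}\label{eq:int}
\Big[\,\inf\Phi[s'],\ \sup\Phi[s']\,\Big]
\end{equation}
over admissible $s'$. These are convex programs of the kind solved in Refs.~\onlinecite{abbott} and \onlinecite{mutzel}. The true spectrum is admissible, so the intervals are valid for all windows at once. The windows can therefore be chosen after inspecting the data.

Accuracy is measured by
\begin{equation}
\Delta(\epsilon)=\sup\big\{|\Phi[s']-\Phi[s]|:\ s'\ge0,\ \|\sigma_{s'}-\sigma_s\|\le\epsilon\big\}.
\end{equation}
Every admissible spectrum gives $\Phi$ to within $\Delta(2\epsilon)$, so the interval (\ref{eq:int}) has length at most $2\Delta(2\epsilon)$. Conversely, the data $\tilde\sigma=\sigma_s$ could have come from any of the spectra in this supremum. On those data, every valid interval has length at least $\Delta(\epsilon)$. We write $\Delta_0(\epsilon)$ for the same supremum when $s'$ is confined to the support of $s$.

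Let $E$ be a union of $N\ge1$ disjoint closed intervals $E_j$ of non-zero length in the search range, which we call bands. Let $Z$ be a finite set of further points, the sharp lines. In the strip
\[
\Omega=\{z:\ |\mathrm{Im}\,z|<\pi/2\},
\]
let $u$ be the bounded function which is harmonic off $E$ and satisfies
\begin{equation}\label{eq:u}
u=0\ \text{on }E,\qquad u=1\ \text{on }\partial\Omega .
\end{equation}
This is the potential of grounded strips lying midway between two plates at unit potential. We show below that, along the real axis, $u$ has one maximum in each gap between bands. We call this point the saddle.

For the lower bounds we need the bands to be occupied. We require $ds\ge w\,dx$ on $E$, where $0<w\le1$ and
\begin{equation}\label{eq:szego}
\int_E\frac{\ln w(x)}{\sqrt{\mathrm{dist}(x,\partial E)}}\,dx>-\infty ,
\end{equation}
with $\partial E$ the set of band edges. A density which is continuous and positive inside the bands, and vanishes at the edges no faster than a power, satisfies this condition.

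Throughout, $c$ and $C$ are positive constants independent of $\epsilon$ and $M$. They may depend on the bands, lines, window, search range, $\phi$ and $w$.

\medskip\noindent\textbf{Theorem.} \emph{Let $a,b\notin E\cup Z$ and}
\[
\gamma=\min\{u(a),u(b)\}.
\]
\emph{Let $\epsilon$ be sufficiently small and $M\ge C_0L^2$, where $C_0$ depends only on $\mu_{\max}B_{\max}$.}

(a) \emph{For every spectrum $s$,}
\begin{equation}\label{eq:a}
\Delta(\epsilon)\le C\epsilon^\gamma\Big(1+\int_{x\notin Z}\epsilon^{-u}\,ds\Big).
\end{equation}
\emph{Suppose from now on that $s$ has support $E\cup Z$ and satisfies Eq.~(\ref{eq:szego}).}

(b) \emph{If $\gamma$ is attained at a window edge in the interior of the search range, then}
\begin{equation}\label{eq:b}
c\,\epsilon^\gamma\le\Delta(\epsilon)\le C\epsilon^\gamma .
\end{equation}

(c) \emph{If $\gamma$ is attained at a window edge which is a saddle, then}
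\begin{equation}\label{eq:c}
c\,\epsilon^\gamma L^{-1/2}\le\Delta_0(\epsilon)\le C\epsilon^\gamma L^{-1/2}.
\end{equation}

(d) \emph{On each compact real set $I$ disjoint from $E\cup Z$, every $s'\ge0$ with $\|\sigma_{s'}-\sigma_s\|\le\epsilon$ obeys $\int_I\epsilon^{-u}ds'\le C$. At each $x_0\notin E\cup Z$ in the search range, some such $s'$ has a line of conductivity at least $c\,\epsilon^{u(x_0)}$.}
\medskip

The sets $E$ and $Z$ enter the theorem but not the method. Part (a) allows peaks with tails: the tails do no harm while the integral remains of order one. Part (c) shows that the exponent is not an artifact of the sharp window edges. The proof takes five steps.

\emph{1. The potential.} Let $U$ be a local analytic function with real part $u$. The map $t=\tanh z$ sends the upper half of $\Omega$ to the upper half plane, and the band edges to points $t_1<\dots<t_{2N}$ in $(-1,1)$.

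On the real $t$ axis, $dU/dt$ is imaginary where $u$ is constant. It is real in the gaps, by symmetry. It has at most inverse square-root singularities at $\pm1$ and the $t_j$, and is $O(t^{-2})$ at infinity. Reflection and Liouville's theorem give
\begin{equation}\label{eq:sc}
\frac{dU}{dt}=\frac{P(t)}{\sqrt{(1-t^2)\prod_j(t-t_j)}},
\end{equation}
where $P$ is a real polynomial of degree at most $N-1$. Since $u$ has a maximum in each of the $N-1$ inner gaps, $P$ has one simple zero in each and no other zeros. Thus $u''<0$ at a saddle, and $u'\ne0$ at all other real points off $E$.

\emph{2. What the data determine.} Let $\nu=s'-s$, with $s'\ge0$ and $\|\sigma_\nu\|\le\epsilon$. We claim that, for $f$ analytic in $\Omega$,
\begin{equation}\label{eq:data}
|f(z)|\le Ae^{-|\mathrm{Re}\,z|}\ \Longrightarrow\ \Big|\int f\,d\nu\Big|\le CA\epsilon .
\end{equation}

Since $\sinh$ is one-to-one on $\Omega$, Cauchy's formula gives, for real $x$,
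\[
f(x)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{f(z)\cosh z}{\sinh z-\sinh x}\,dz .
\]
On $z=\tau\mp i\pi/2$, the factor multiplying $f$ is
\[
\frac{\tanh\tau}{1\mp i\mu B},\qquad B=\frac{B_{\max}}{\cosh\tau}.
\]
The two plates therefore correspond exactly to the measured field range. Integrating against $\nu$ and changing variable to $\kappa=B/B_{\max}$, we obtain
\begin{equation}\label{eq:l1}
\Big|\int f\,d\nu\Big|\le\frac{2A}{\pi}\int_0^1|\sigma_\nu(\kappa B_{\max})|\,d\kappa .
\end{equation}

It remains to pass to the $M$ measured fields. The total weight of $s'$ is bounded, because $\mathrm{Re}\,\sigma_{s'}(B_m)$ is at least that weight divided by $1+\mu_{\max}^2B_{\max}^2$. Hence $\sigma_\nu$ is analytic and bounded in a fixed complex neighborhood of $0\le\kappa\le1$. By Bernstein's approximation theorem it is within $\epsilon$, on this interval, of a polynomial $p(\kappa)$ of degree $d\le CL$.

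Markov's inequality in its integral form~\cite{hst} states that $\int_0^1|p'|\le Cd^2\int_0^1|p|$. Comparing $p$ on each grid cell with its measured value gives
\[
\int_0^1|p|\le\|p\|+\frac1M\int_0^1|p'|\le2\epsilon+\frac{Cd^2}{M}\int_0^1|p| .
\]
For $M\ge C_0L^2$ the last coefficient is at most $1/2$. The integral in Eq.~(\ref{eq:l1}) is then at most $5\epsilon$, which proves Eq.~(\ref{eq:data}).

\emph{3. A non-negative test function.} Let $\omega_j$ be the bounded harmonic function on $\Omega\setminus E$ equal to one on $E_j$ and to zero on the rest of the boundary. The matrix of fluxes of the $\omega_j$ around the bands is invertible. Indeed, by Green's identity a combination with zero fluxes has zero field energy, and so vanishes.

Let $V$ be harmonic on $\Omega\setminus E$ and even in $\mathrm{Im}\,z$, and let $\lambda$ be real. We can choose $\theta_j$, bounded independently of $\lambda$, so that every flux of $\lambda u+V+\sum_j\theta_j\omega_j$ is a multiple of $2\pi$. There is then a single-valued analytic function $\Psi$ on $\Omega\setminus E$ with
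\begin{equation}\label{eq:psi}
\ln|\Psi|=\lambda u+V+\sum_j\theta_j\omega_j,\qquad \Psi(\bar z)=\overline{\Psi(z)}.
\end{equation}

Let $J$ be this function for $\lambda=L/2$ and $V=0$. Then $|J|$ lies between constant multiples of $\epsilon^{-u/2}$, and $1/J$ is bounded. On $E_j$ the two boundary values of $J$ are complex conjugates with product $e^{2\theta_j}$. It follows that $J+e^{2\theta_j}/J$ is continuous across $E_j$, and hence analytic there.

Surround each band by a small counterclockwise contour $\Gamma_j$, symmetric about the real axis. Outside these contours define
\begin{equation}
T(z)=J(z)+\sum_j\frac{e^{2\theta_j}}{2\pi i}\oint_{\Gamma_j}\frac{d\zeta}{J(\zeta)(z-\zeta)} .
\end{equation}
Continuing $T$ inside $\Gamma_j$ adds the term $e^{2\theta_j}/J(z)$. So $T$ is analytic throughout $\Omega$, and it is real on the real axis. The integrals are bounded uniformly, since a contour can be displaced when $z$ approaches it. Thus $|T-J|\le C$.

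Now put
\begin{equation}
q(z)=\frac{T(z)^2}{\cosh^2(z/2)}\prod_{x_l\in Z}\tanh^2\frac{z-x_l}{2}.
\end{equation}
This function is non-negative on the real axis and zero on $Z$. It satisfies
\begin{align}
|q|&\le C\epsilon^{-u}e^{-|\mathrm{Re}\,z|}\quad\text{in }\Omega,\label{eq:qup}\\
|q|&\ge c\,\epsilon^{-u},\label{eq:qlow}
\end{align}
where the second bound holds, for small $\epsilon$, on each compact subset of $\Omega\setminus(E\cup Z)$. Applying Eq.~(\ref{eq:data}) with $A=C/\epsilon$ gives
\begin{equation}\label{eq:qs}
\int q\,ds'\le C+\int q\,ds\le C+C\int_{x\notin Z}\epsilon^{-u}ds .
\end{equation}
If $s$ is supported on $E\cup Z$, the right-hand side is bounded. Since $s'\ge0$, Eq.~(\ref{eq:qlow}) then proves the first statement of (d).

\emph{4. Upper bounds.} We first construct a contour around the window. If $a$ is a saddle, draw a short vertical segment upwards from $a$ and set $\beta=2$. Otherwise draw it at $45^\circ$, leaning towards increasing $u$, and set $\beta=1$. By step 1, on this segment
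\begin{equation}\label{eq:ray}
\begin{aligned}
u(\zeta)-u(a)&\ge c|\zeta-a|^\beta,\\
|U(\zeta)-U(a)|&\le C|\zeta-a|^\beta .
\end{aligned}
\end{equation}
Do the same at $b$.

The region $u>\gamma$ is connected. It contains the part of $\Omega$ outside a large compact rectangle, and the maximum principle forbids any other component. By symmetry its upper half is also connected, so the two segments can be joined within that half. Adding the mirror image gives a simple closed contour $\Gamma$, which meets the real axis only at $a$ and $b$. On the joining parts $u\ge\gamma+c$.

Orient $\Gamma$ counterclockwise, let $h=\phi/q$, and define
\begin{align}
R(z)&=\frac1{2\pi i}\oint_\Gamma\frac{h(\zeta)}{\zeta-z}\,d\zeta,\\
r(z)&=\phi(z)\mathbf 1_{\text{inside }\Gamma}(z)-q(z)R(z).
\end{align}
The jump of $R$ across $\Gamma$ is $h$, so the jumps in $r$ cancel and $r$ is analytic in $\Omega$. We need two estimates:
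\begin{align}
|R(z)|&\le C\epsilon^\gamma L^{-1/2}&&\text{at a fixed distance from }\Gamma,\label{eq:far}\\
|R(x)|&\le C\epsilon^\gamma&&\text{for real }x\ne a,b.\label{eq:near}
\end{align}
The first follows by integrating $|h|\le C\epsilon^u$ along $\Gamma$, using Eq.~(\ref{eq:ray}).

For the second, the joining parts contribute $O(\epsilon^{\gamma+c})$. Consider the two segments at $a$, and put $\rho=L^{-1/\beta}$. In a fixed disk about $a$, the function $he^{LU}$ is analytic and uniformly bounded, so its derivative is bounded in a smaller disk. With Eq.~(\ref{eq:ray}) this gives
\[
|h(\zeta)-h(a)|\le C\epsilon^{u(a)}|\zeta-a|/\rho\qquad(|\zeta-a|\le\rho).
\]
Also $|\zeta-x|\ge|\zeta-a|/\sqrt2$ for every real $x$. The integral at $a$ now splits into three terms.

The difference $h-h(a)$ on $|\zeta-a|\le\rho$ contributes at most $C\epsilon^{u(a)}$. The constant $h(a)$ on the same arc multiplies $\int d\zeta/(\zeta-x)$. The ends of the arc are equidistant from $x$, so this integral is $i$ times an angle no larger than $2\pi$ in magnitude. The rest of the segments contributes at most
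\[
C\epsilon^{u(a)}\int_\rho^\infty e^{-cL\tau^\beta}\frac{d\tau}{\tau}\le C\epsilon^{u(a)}.
\]
The same argument at $b$ completes Eq.~(\ref{eq:near}).

Outside a rectangle enclosing $\Gamma$, Eqs.~(\ref{eq:qup}) and (\ref{eq:far}) give
\[
|r(z)|\le C\epsilon^{\gamma-1}L^{-1/2}e^{-|\mathrm{Re}\,z|}.
\]
The maximum principle extends this bound to the inside. Equation~(\ref{eq:data}) therefore yields $|\int r\,d\nu|\le C\epsilon^\gamma L^{-1/2}$.

On the real axis $|\phi\mathbf 1_{[a,b]}-r|\le C\epsilon^\gamma q$ by Eq.~(\ref{eq:near}). This holds also at $a$ and $b$, by continuity from within the window. Hence
\begin{equation}\label{eq:final}
|\Phi[s']-\Phi[s]|\le C\epsilon^\gamma L^{-1/2}+C\epsilon^\gamma\int q\,d(s+s').
\end{equation}
With Eq.~(\ref{eq:qs}), this proves (a) and the upper bound in (b). If $s$ and $s'$ both lie on $E\cup Z$, we may use Eq.~(\ref{eq:far}) in place of Eq.~(\ref{eq:near}). The last term then gains a factor $L^{-1/2}$, which proves the upper bound in (c).

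\emph{5. Lower bounds.} We construct perturbations of $s$ which the data cannot detect. Let $V\le0$ be the harmonic function with boundary values $\ln w$ on $E$ and zero on $\partial\Omega$. It is finite by Eq.~(\ref{eq:szego}), since harmonic measure on $E$ has density at most $C\,\mathrm{dist}(x,\partial E)^{-1/2}$.

Take $\Psi$ from Eq.~(\ref{eq:psi}) with this $V$ and $\lambda=-L$. It is bounded, and its boundary values obey $|\Psi|\le Cw$ almost everywhere on $E$. On compact subsets of $\Omega\setminus E$, $|\Psi|$ lies between constant multiples of $\epsilon^u$.

The functions $u-1$, $V$ and $\omega_j$ vanish on the plates and continue across them by odd reflection. Beyond the plates $u\ge1$, so $\Psi$ continues analytically with
\begin{equation}\label{eq:beyond}
|\Psi|\le C\epsilon\qquad(\pi/2\le|\mathrm{Im}\,z|\le3\pi/4).
\end{equation}

Set
\[
H(z)=\frac{\Psi(z)\,g(z)\cosh z}{\cosh^4(z/2)},
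\]
where $g$ is either $\coth[(z-x_0)/2]$ with $x_0\notin E$ real, or $\tanh[(z-b)/2]$. Define a measure $\nu$ by
\begin{equation}\label{eq:nu}
\int f\,d\nu=\frac1{2\pi i}\oint fH\,dz,
\end{equation}
with the contour closely surrounding $E$ and any real pole of $g$. Collapsing the contour shows that $\nu$ is real. It has density $-\pi^{-1}\mathrm{Im}\,H(x+i0)$ on $E$, of modulus at most $Cw$. With the first choice of $g$ it also has a line at $x_0$, whose weight has modulus at least $c\,\epsilon^{u(x_0)}$.

To find the signal from $\nu$, take $f=1/(1-i\kappa\sinh z)$ with $0<\kappa<1$, and move the contour out to $|\mathrm{Im}\,z|=3\pi/4$. On those lines $|f|\le C$ uniformly in $\kappa$, and $|H|\le C\epsilon e^{-|\mathrm{Re}\,z|}$ by Eq.~(\ref{eq:beyond}). They contribute $O(\epsilon)$.

The only poles crossed are at $z=\pm\tau-i\pi/2$, where $\cosh\tau=1/\kappa$. At each of them $f\cosh z$ has residue $i\cosh\tau$, while $|H/\cosh z|\le C\epsilon e^{-2|\tau|}$. These also contribute $O(\epsilon)$. By continuity and conjugation,
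\begin{equation}\label{eq:invisible}
|\sigma_\nu(B)|\le C\epsilon\qquad\text{for all }|B|\le B_{\max}.
\end{equation}

Multiply $\nu$ by a small constant, with the sign that makes its line positive if it has one. Then $s'=s+\nu$ is non-negative and $|\sigma_{s'}-\sigma_s|\le\epsilon/2$. The first choice of $g$ thus completes (d).

For (b), suppose that $u(a)=\gamma$ and take $x_0=a$. Move the added line to just outside the window. A small enough displacement changes the signal by less than $\epsilon/2$, but it changes $\Phi$ by at least $c|\phi(a)|\epsilon^\gamma$. One of the two perturbed spectra must differ from $s$ in $\Phi$ by at least half this amount.

For (c), let $a$ be a saddle with $u(a)=\gamma$ and use the second choice of $g$. Now $\nu$ lies on $E$, and $\Phi[\nu]$ is a fixed non-zero multiple of $\oint_\Gamma\phi H\,dz$. The joining parts of $\Gamma$ contribute $O(\epsilon^{\gamma+c})$. The segments at $b$ contribute $O(\epsilon^\gamma/L)$, because $g(b)=0$.

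Near $a$, choose $U(a)=\gamma$ and write $\phi H=e^{-LU}D$. Here $D$ is analytic and uniformly bounded, with $|D(a)|\ge c$. Since
\[
U(a+i\tau)=\gamma+\tfrac12|u''(a)|\tau^2+O(\tau^3),
\]
Laplace's method shows that this part has modulus
\[
|D(a)|\,\epsilon^\gamma\sqrt{\frac{2\pi}{L|u''(a)|}}\;\big[1+O(L^{-1/2})\big].
\]
It dominates the other parts. The cases with $a$ and $b$ exchanged are identical, and the theorem is proved.

\emph{Drift mobility.} Equation~(\ref{eq:b}) also holds for the drift mobility $\bar\mu$ of the carriers, of density $n>0$, in a window which excludes zero. The upper bound follows by taking the ratio of conductivity and density. For the lower bound, moving a line of small weight $\eta$ out across the edge $a$ changes $\bar\mu$, to leading order, by $-\eta(1-\bar\mu/|\mu(a)|)/(en)$. This is non-zero because $\bar\mu$ lies strictly between the mobilities at the two edges.

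\emph{Gaussian noise.} Suppose that each component of each datum has an independent Gaussian error of standard deviation $\delta$, and put $\epsilon=\delta/\sqrt M$. Let $\Pi$ be the orthogonal projection of the data onto polynomials in $B$ of the degree $d\le CL$ used in step 2. Call $s'$ admissible if
\[
\|\Pi(\tilde\sigma-\sigma_{s'})\|\le\epsilon\chi,
\]
where $\chi^2$ is the $1-\alpha$ quantile of the chi-squared distribution with $2(d+1)$ degrees of freedom. The true spectrum is admissible with probability $1-\alpha$.

On this event every admissible $s'$ has bounded weight, since $\Pi$ preserves the mean of the data. The approximation in step 2 gives $\|(1-\Pi)\sigma_\nu\|\le C\epsilon$, and $\chi\le C\sqrt L$. In the setting of (b), the interval (\ref{eq:int}) therefore has length at most $C(\epsilon\sqrt L)^\gamma$.

Conversely, if two spectra have $\|\sigma_\nu\|\le\eta\epsilon$, the relative entropy of their data distributions is at most $\eta^2/2$. By Pinsker's inequality, their probabilities for any event differ by at most $\eta/2$. Consider any interval with coverage $1-\alpha$ for all spectra. With probability at least $1-2\alpha-\eta/2$ under $s$, it contains both $\Phi[s]$ and the competing value from step 5, and so has length at least $c(\eta\epsilon)^\gamma$. The exponent $\gamma$ is thus optimal for random noise too.

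\section{Results on Model Spectra}\label{sec:models}

By step 1, the best place to divide two bands is the saddle between them. The outer edge of an outermost gas can be put beyond the search range, where $u$ approaches one. The following exponents are obtained from Eq.~(\ref{eq:sc}) by integration; no simulations are involved.

Consider first two bands of equal width in $x$, occupying $x_1\le|x-x_c|\le x_2$. The potential is unchanged by translation along the strip, so we may take $t=\tanh(x-x_c)$. Put $k_j=\tanh x_j$. Symmetry makes $P$ proportional to $t$, and the saddle is at $x_c$. With $v=t^2$ and $Q=|(1-v)(k_2^2-v)(k_1^2-v)|$,
\begin{equation}\label{eq:two}
\gamma=\frac{\int_0^{k_1^2}Q^{-1/2}dv}{\int_{k_2^2}^1Q^{-1/2}dv}
=\frac{F\big(\arcsin(k_1/k_2),\,k\big)}{K(k)} .
\end{equation}
Here $k^2=(1-k_2^2)/(1-k_1^2)$, and $F$ and $K$ are the incomplete and complete elliptic integrals of the first kind.

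For electron and hole bands with $\mu_1\le|\mu|\le\mu_2$, the weak-field limit of Eq.~(\ref{eq:two}) is
\begin{equation}
\gamma\sim\frac{\operatorname{artanh}(\mu_1/\mu_2)}{\ln\big[4/\big(B_{\max}\sqrt{\mu_2^2-\mu_1^2}\,\big)\big]} .
\end{equation}
The exponent is positive at every field and falls only logarithmically as $B_{\max}$ is reduced. This is consistent with the recovery of peaks below $1/B_{\max}$ in Ref.~\onlinecite{chl}, and it gives the price in precision.

Enlarging $E$ lowers $u$. Letting $x_2\to\infty$ in Eq.~(\ref{eq:two}) therefore gives a bound for \emph{any} arrangement of bands. At the center of a gap of half-width $x_1$,
\begin{equation}\label{eq:univ}
u\ge\frac2\pi\arcsin(\tanh x_1)=\frac2\pi\arctan(\sinh x_1).
\end{equation}
The bound is approached by two very broad bands, so it cannot be improved.

In particular, suppose that no carrier has $|\mu|<\mu_1$. The electron and hole conductivities are then determined with exponent
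\begin{equation}\label{eq:hall}
\gamma\ge\frac2\pi\arctan(\mu_1B_{\max}).
\end{equation}
This is the Hall angle at mobility $\mu_1$ and maximum field, as a fraction of a right angle. At $\mu_1B_{\max}=1$, every two additional digits in the data give, asymptotically, at least one in the result. For the densities the window edge must be moved slightly away from zero, and any smaller exponent is attained.

For carriers of the same sign separated by a gap $\mu_-<\mu<\mu_+$, the right-hand side of Eq.~(\ref{eq:univ}) tends at high field to
\[
\frac2\pi\arcsin\frac{\mu_+-\mu_-}{\mu_++\mu_-}.
\]
A gap spanning a factor of three gives $1/3$. For broad bands, increasing the field therefore cannot substitute indefinitely for lower noise.

Next take one band of width $\ell$ centered at $x_c$, together with any sharp lines. This models a doped layer in parallel with a degenerate channel. With $k=\tanh(\ell/2)$ and $K'=K(\sqrt{1-k^2})$, the potential outside the band is
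\begin{equation}\label{eq:one}
u(x)=\frac1{K'}\int_k^{\tanh|x-x_c|}\frac{dt}{\sqrt{(t^2-k^2)(1-t^2)}} .
\end{equation}
Narrow windows about a line at $x_l$ give its density and mobility with exponents arbitrarily close to $u(x_l)$. For a narrow band,
\begin{equation}
1-u(x)\sim\frac{\ln\coth(|x-x_c|/2)}{\ln(8/\ell)}\qquad(\ell\to0).
\end{equation}
By part (d), the largest mirror peak at $-x_c$ which the data allow is of order $\epsilon^{u(-x_c)}$. Its exponent falls short of one by about $\ln\coth|x_c|/\ln(8/\ell)$. Mirror peaks are thus least constrained for broad peaks of low mobility.

Finally, suppose that the window edge $a$ lies \emph{inside} a peak, where the spectral density is bounded below. The lower bound in step 5 uses only $ds\ge w\,dx$ on $E$, so we may take $E$ to be a short interval beside $a$. By Eq.~(\ref{eq:one}), $u(a)\to0$ as this interval approaches $a$. Hence $\Delta(\epsilon)\ge c_\eta\epsilon^\eta$ for every $\eta>0$. No method can divide up a peak with an error that falls as a power of the noise. This supports the caution about peak shapes in Ref.~\onlinecite{chl}, although each fixed moment of a whole separated peak does converge as $\epsilon^\gamma$.

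\section{Summary}\label{sec:summary}

We have found the best accuracy with which mobility spectrum analysis can characterize a separated carrier gas. It is of order $\epsilon^\gamma$, with $\gamma$ given by the stripline problem (\ref{eq:u}). Extremal spectra attain this order and supply guaranteed error bars. They use only positivity, the search range and the error level. At an optimally placed window edge, exact knowledge of the support would improve the error only by a factor of order $\sqrt{\ln(1/\epsilon)}$.

The upper bound holds for every non-negative spectrum that fits to within a constant multiple of $\epsilon$. It therefore covers non-negative least squares, and also any BAMS solution whose residual passes this check. For such solutions, the choice of entropy or default model cannot change the guaranteed order of the error.

Some limitations remain. The intervals are valid at every noise level, but the law for their length is asymptotic, and we have not evaluated its constants. For Gaussian noise the upper and lower bounds differ by a factor $[\ln(1/\epsilon)]^{\gamma/2}$. Overlapping peaks are covered by Eq.~(\ref{eq:a}), for which we have not proved a matching lower bound in general. We have made no numerical or experimental tests. Any departure from Eq.~(\ref{eq:sig}), including systematic measurement error, must be included in $\epsilon$.

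\end{document}
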